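\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{X}{X}[section]
\newtheorem{definition}[X]{Definition}
\newtheorem{lemma}[X]{Lemma}
\newtheorem{theorem}[X]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[X]{Remark}

\newcommand{\V}{\text{Var}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\text{Prob}}
\newcommand{\LL}{\mathcal L}
\newcommand{\I}{\mathcal I}

\title{The tails of the distribution of the variance of primes in arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under the Generalized Riemann Hypothesis (GRH) and a linear independence hypothesis, the normalized variance $\phi(q)V(x;q)/x$ of the primes modulo $q$ is distributed like an explicit random variable $H_q$. For small $\epsilon$, Fiorilli determined up to a constant factor the logarithm of the probability that $H_q$ deviates from $\phi(q)\log q$ by a proportion $\epsilon$, and he asked what happens for larger $\epsilon$. We prove under GRH an asymptotic formula for both tail probabilities of $H_q$, valid uniformly \emph{at every level}, with relative error $O(\phi(q)^{-1/2}(\log q)^C)$. Its exponent is asymptotically $\frac12\phi(q)(\epsilon-\log(1+\epsilon))$ for $-1<\epsilon=o(\log q)$. If the zeros are simple, we evaluate the exponent in the whole remaining range, through a transition at $\epsilon\asymp\log q$. We also bound the frequency of large values of $V(x;q)$ from below without assuming linear independence.
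\end{abstract}
\maketitle

\section{Introduction}

For $q\geq3$, consider the variance
$$V(x;q):=\sum_{\substack{a\bmod q\\(a,q)=1}}\Big|\psi(x;q,a)-\frac{\psi(x,\chi_0)}{\phi(q)}\Big|^2=\frac1{\phi(q)}\sum_{\chi\neq\chi_0}|\psi(x,\chi)|^2.$$
Hooley \cite{Ho} conjectured that $V(x;q)\sim x\log q$, without specifying a range of $q$. Friedlander and Goldston \cite{FG} derived this for $x^{1/2+\delta}\leq q\leq x$ from GRH and a strong form of the prime pair conjecture.

Fiorilli \cite{Fi} proposed the much wider range $(\log\log x)^{1+\delta}\leq q\leq x$. His evidence comes from a random variable $H_q$ which models $\phi(q)V(x;q)/x$ (see Definition \ref{def}). His main theorem states that under GRH, for large $q$ and $(\log\log q)^2/\log q\leq\epsilon<\epsilon_0$,
\begin{equation}\label{old}
\tfrac14\exp(-c_1\epsilon^2\phi(q))\leq\P[|H_q-\phi(q)\log q|>\epsilon\phi(q)\log q]\leq2\exp(-c_2\epsilon^2\phi(q)),
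\end{equation}
where $\epsilon_0,c_1,c_2>0$ are absolute. At the end of \cite{Fi} he raises the problem of larger $\epsilon$, which corresponds to the moduli $q\leq\log\log x$.

Fiorilli and Martin \cite{FM} have since shown that Hooley's conjecture does fail for $q$ a small multiple of $\log\log x$. For smoothly weighted analogues of $V(x;q)$, de la Bret\`eche and Fiorilli \cite{BF} obtained lower bounds for centered moments under GRH, and asymptotics for each fixed moment under linear independence. As far as we know, however, \eqref{old} itself has been neither sharpened nor extended. Here we replace it by an asymptotic formula and remove all restrictions on $\epsilon$.

\subsection{The tails of the random variable $H_q$}
Put $\mu_q:=\E[H_q]$. Under GRH we have $\mu_q=\phi(q)(\log q+O(\log\log q))$, by \cite[Theorem 1.2]{Fi}. We treat the two tails together by setting
$$P_q(V):=\begin{cases}\P[H_q>V]&\text{if }V\geq\mu_q,\\ \P[H_q<V]&\text{if }0<V<\mu_q,\end{cases}\qquad\quad K(t):=\log\E[e^{tH_q/2}].$$

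\begin{theorem}\label{exact}
Assume GRH and let $q$ be large. For every $V>0$ there is a unique real $t$ with $K'(t)=V/2$. Writing $\I:=tV/2-K(t)$ and $z:=|t|K''(t)^{1/2}$, we have
$$P_q(V)=e^{-\I}\,\frac{e^{z^2/2}}{\sqrt{2\pi}}\int_z^\infty e^{-x^2/2}dx\cdot\bigg(1+O\bigg(\frac{(\log q)^C}{\sqrt{\phi(q)}}\bigg)\bigg).$$
Both $C$ and the implied constant are absolute.
\end{theorem}

The next two theorems make the exponent explicit. Their ranges together contain every $V>0$.

\begin{theorem}\label{chisq}
Assume GRH. There is an absolute constant $c_0>0$ such that for large $q$ and uniformly for $-1<\epsilon\leq c_0\log q$,
$$-\log P_q((1+\epsilon)\mu_q)=\frac{\phi(q)-1}2\big(\epsilon-\log(1+\epsilon)\big)+O\Big(\frac{\epsilon^2\phi(q)}{\log q}+\log(2+\epsilon^2\phi(q))\Big).$$
\end{theorem}

\begin{remark}
It follows that for $(\log\log q)^2/\log q\leq\epsilon=o(\log q)$, the probability in \eqref{old} equals
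$$\exp\big(-(\tfrac12+o(1))\phi(q)(\epsilon-\log(1+\epsilon))\big).$$
Thus $c_1$ and $c_2$ can both be taken to be $\frac14+o(1)$ when $\epsilon\to0$. For fixed $\epsilon$ the rate is not Gaussian; it is that of a chi-square distribution with $\phi(q)-1$ degrees of freedom.
\end{remark}

Let $Q$ be the geometric mean of the conductors of the non-principal characters modulo $q$. By \cite[Lemma 3.3]{Fi},
$$\log Q=\frac{\phi(q)}{\phi(q)-1}\Big(\log q-\sum_{p\mid q}\frac{\log p}{p-1}\Big).$$
With $\rho=\frac12+i\gamma$ and $I_0$ the modified Bessel function, put
$$b(s):=\frac1\pi\int_0^\infty\log I_0\Big(\frac s{|\rho|}\Big)d\gamma,\qquad B_q(s):=\frac1\pi\int_0^\infty\log I_0\Big(\frac s{|\rho|}\Big)\log\frac{Q|\rho|}{2\pi}\,d\gamma.$$
We write $f^*(u):=\sup_{s\geq0}(su-f(s))$, $g:=I_0'/I_0$ and $A_0:=\int_0^\infty(g(x)-\mathbf 1_{x>1})\,dx/x$.

\begin{theorem}\label{far}
Assume GRH, and that the nonreal zeros of the $L(s,\chi)$, $\chi\bmod q$, on the critical line are simple. Fix $\delta>0$ and let $q$ be large. Uniformly for $V=(\phi(q)-1)u^2$ with $u\geq\delta\log q$,
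\begin{equation}\label{fareq}
-\log P_q(V)=\frac{\phi(q)}2B_q^*(u)\Big(1+O_\delta\Big(\frac1{\log\log q}\Big)\Big).
\end{equation}
In particular, with $R:=\big(2\pi u+\log^2(Q/8\pi)\big)^{1/2}$, we have as $q\to\infty$ that
\begin{equation}\label{cases}
-\log P_q(V)\sim\begin{cases}\frac12\,b^*(u/\log q)\,\phi(q)\log q&\text{if }u\asymp\log q,\\[2pt] \phi(q)Q^{-1}Re^{R-A_0}&\text{if }u/\log q\to\infty.\end{cases}
\end{equation}
The upper bound for $P_q(V)$ contained in \eqref{fareq} holds under GRH alone.
\end{theorem}

\begin{remark}
From $b(s)=s^2/4-s^4/32+O(s^6)$ we get $b^*(w)=w^2+w^4/2+O(w^6)$. Hence the chi-square rate ceases to be correct at $\epsilon\asymp\log q$, where the first error term of Theorem \ref{chisq} has the true order of magnitude.
\end{remark}

\begin{remark}
The closest precedents for \eqref{cases} concern \emph{linear} sums over zeros. They are due to Montgomery \cite{Mo} and Monach \cite{Mn} for $\zeta(s)$, and to Lamzouri \cite{La} for prime number races. Theorem 4 of \cite{La} is the linear counterpart of the second case of \eqref{cases}, in the range corresponding to $u/(\log q)^2\to\infty$.
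\end{remark}

\subsection{From $H_q$ to $V(x;q)$}
Let LI be the hypothesis that the non-negative ordinates of the nontrivial zeros of the $L(s,\chi)$, $\chi\bmod q$, counted with multiplicity, are linearly independent over $\mathbb Q$. Under GRH and LI the zeros are simple, and $H_q$ has the limiting logarithmic distribution of $\phi(q)V(x;q)/x$ \cite[Proposition 1.8]{Fi}. All three theorems then become statements about primes. For lower bounds we can dispense with LI, at some cost.

\begin{theorem}\label{noLI}
Assume GRH. There are absolute constants $c_3,C>0$ such that for large $q$ and $\phi(q)^{-1/2}\leq\epsilon\leq c_3\log q$, the set of $x$ with $\phi(q)V(x;q)/x>(1+\epsilon)\mu_q$ has lower logarithmic density at least
$$\exp\Big(-C\phi(q)\min\Big\{\epsilon,\ \epsilon^2\log\frac{\log q}\epsilon\Big\}\Big).$$
\end{theorem}

For $\epsilon\gg1$ this exponent has the order that Theorem \ref{chisq} gives under LI. In the range of \eqref{old} it exceeds that order by a factor $O(\log\log q)$.

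\subsection{Outline of the proofs}
In \cite{Fi}, the moment-generating function of $H_q$ is controlled through moments, in a disc of radius $\asymp1/\log q$. We instead linearize each square by an auxiliary Gaussian variable. This is the Hubbard--Stratonovich transformation, familiar from the Curie--Weiss model \cite{EN}, and it gives a usable formula for $K(t)$ for all real $t$. Theorem \ref{exact} then follows the tilting method of Cram\'er and of Bahadur and Rao \cite{BR}. The difficulty is to prove a local limit theorem uniformly in $t$, whatever the multiplicities of the zeros.

Theorem \ref{noLI} uses positivity, as in \cite{BF}, and the restriction to a subfamily of characters, as in \cite{FM}. The coefficients $1/\rho$ attached to $\psi(x,\chi)$ are not positive, and we repair this by a symmetrization.

\section{Random variables and sums over zeros}

From now on GRH is assumed and $q$ is large. We put $\LL:=\log q$ and $n:=\phi(q)-1$. The letters $c,C$ denote positive constants which may change between occurrences. A sum $\sum_\chi$ runs over the $n$ non-principal characters, and $q^*$ is the conductor of $\chi$. Given $\chi$, we let $\gamma$ run over the distinct nonzero ordinates of the zeros $\rho=\frac12+i\gamma$ of $L(s,\chi)$. Their multiplicities are $m_\gamma$, and $z_\chi$ is the order of vanishing at $\frac12$. Set
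$$a_\gamma:=\sqrt{m_\gamma}/|\rho|,\qquad v_\chi:=\sum_\gamma a_\gamma^2,\qquad\kappa_\chi:=\sum_\gamma a_\gamma^4,\qquad B_\chi(s):=\sum_\gamma\log I_0(a_\gamma s).$$
The following is \cite[Definition 2.1]{Fi}, in different notation.

\begin{definition}\label{def}
Let $C(q)$ consist of the real non-principal characters and one character from each pair of complex conjugate characters. For $\chi\in C(q)$ put
$$d_\chi:=1,\ \ S_\chi:=2\sum_{\gamma>0}a_\gamma\Re Z_\gamma\ \ (\chi\text{ real}),\qquad d_\chi:=2,\ \ S_\chi:=\sum_\gamma a_\gamma Z_\gamma\ \ (\chi\text{ complex}),$$
where all the $Z_\gamma=Z_{\chi,\gamma}$ are independent and uniform on the unit circle. Then
$$H_q:=\sum_{\chi\in C(q)}d_\chi X_\chi,\qquad X_\chi:=|S_\chi|^2.$$
\end{definition}

We view $S_\chi$ as a vector in $\mathbb R^{d_\chi}$. Note that $\mu_q=\sum_\chi v_\chi$.

Selberg's GRH bound for the argument of $L(s,\chi)$ \cite[Theorem 6]{Se} gives, for $T\geq0$,
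\begin{equation}\label{count}
\sum_{0<\gamma\leq T}m_\gamma=\frac1{2\pi}\int_0^T\log\frac{q^*|\rho|}{2\pi}\,d\gamma+O\Big(\frac{\log(q^*(T+3))}{\log\log(q^*(T+3))}\Big),
\end{equation}
and likewise for negative ordinates. The same error term bounds $m_\gamma$ (with $T=|\gamma|$) and $z_\chi$ (with $T=0$). Moreover $v_\chi+4z_\chi=\log q^*+O(\log\log q^*)$ by \cite[Lemma 3.1]{Fi}. Therefore
\begin{equation}\label{vchi}
1\ll v_\chi\leq\LL+O(\log\LL),\qquad\max_\gamma a_\gamma^2=o(v_\chi)\quad(q^*\to\infty).
\end{equation}
The last bound in the next lemma is in the spirit of \cite{Ho}.

\begin{lemma}\label{zeros}
For every $\chi\neq\chi_0$, $0<\alpha\leq1$ and $s\geq0$,
\begin{equation}\label{ind}
\max_\gamma a_\gamma\gg1,\qquad\sum_{a_\gamma\leq\alpha}a_\gamma^2\gg\alpha,\qquad\sum_\gamma a_\gamma\min(1,a_\gamma s)\ll\log^2(q(s+2)).
\end{equation}
Furthermore,
\begin{equation}\label{avg}
\sum_\chi(\log q^*-\LL)^2+\sum_\chi(v_\chi-\LL)^2\ll n(\log\LL)^2,\qquad\sum_\chi\kappa_\chi\ll n\LL.
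\end{equation}
\end{lemma}

\begin{proof}
If $T$ exceeds an absolute constant $T_0$, then by \eqref{count} the ordinates in $(T,2T]$ satisfy $a_\gamma^2\leq C\log(q^*T)/T^2$ and $\sum a_\gamma^2\gg\log(q^*T)/T$. We may assume $C\geq T_0^2$. Taking $T=T_0$ gives the first bound in \eqref{ind}, and choosing $T$ with $C\log(q^*T)/T^2=\alpha^2$ gives the second. The third sum is at most $\sum m_\gamma\min(|\rho|^{-1},s|\rho|^{-2})$, to which we apply \eqref{count}.

With $\Lambda_2=\mu*\log^2$ we have, as in the proof of \cite[Lemma 3.3]{Fi},
$$\sum_{\chi\bmod q}\log^2\frac q{q^*}=\sum_{k\mid q}\Lambda_2(k)\phi(q/k)\leq\phi(q)\sum_{k\mid q}\frac{\Lambda_2(k)}{\phi(k)}\ll n(\log\LL)^2.$$
Let $N_\chi(x)$ count, with multiplicity, the zeros within $1/\LL$ of $\frac12+ix$. The explicit formula \cite[Theorem 12.13]{MV}, applied to a Fej\'er kernel, gives
$$N_\chi(x)\ll\log(|x|+2)+\frac1\LL\bigg|\sum_{k\leq q}\frac{\Lambda(k)\chi(k)}{k^{1/2+ix}}\Big(1-\frac{\log k}\LL\Big)\bigg|;$$
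here replacing the primitive character by $\chi$ has changed the sum by $O(\LL)$. By orthogonality, $\sum_\chi N_\chi(x)^2\ll n\log^2(|x|+2)$. At $x=0$ this gives $\sum_\chi z_\chi^2\ll n$, which completes the first bound in \eqref{avg}. The second follows since $\kappa_\chi\ll\sum_{x\in\LL^{-1}\mathbb Z}N_\chi(x)^2(1+|x|)^{-4}$.
\end{proof}

By \eqref{ind} we have $\sum a_\gamma=\infty$. As $\sum a_\gamma^2<\infty$, the support of $S_\chi$ is all of $\mathbb R^{d_\chi}$, even after finitely many terms are deleted.

We will use the following standard facts, in which $j_k\asymp k$ are the positive zeros of $J_0$ and $x>0$:
\begin{gather}
I_0(x)=\prod_k\Big(1+\frac{x^2}{j_k^2}\Big),\qquad\frac{x^2}4-\frac{x^4}{64}\leq\log I_0(x)\leq\frac{x^2}4,\label{bes1}\\
g(x)\asymp\min(1,x),\qquad g'(x)\asymp(1+x)^{-2},\qquad-x^3(g(x)/x)'\asymp\min(x,x^4).\label{bes2}
\end{gather}
The last estimate follows from $g(x)/x=\sum_k2/(x^2+j_k^2)$.

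Fix $\chi\in C(q)$, drop it from the notation, and put $M(t):=\E[e^{tdX/2}]$, so that $K=\sum_{C(q)}\log M_\chi$. Let $\xi$ be an independent centered Gaussian vector in $\mathbb R^d$ with covariance $(4|t|/d)\,\mathrm{Id}$, and put $s=|\xi|$. Averaging $e^{d\xi\cdot S/2}$ or $e^{id\xi\cdot S/2}$ in the two possible orders, we find
\begin{equation}\label{HS}
M(t)=\E[e^{dB(s)/2}]\quad(t\geq0),\qquad M(t)=\E[\Pi(s)]\quad(t\leq0),
\end{equation}
where $\Pi(s):=\prod J_0(a_\gamma s)$, the product being over the $\gamma$ occurring in $S$. By \eqref{ind}, $B(s)=o(s^2)$ as $s\to\infty$, so $K$ is finite on $\mathbb R$. It is strictly convex and $H_q$ has support $[0,\infty)$. Hence $K'$ is a bijection from $\mathbb R$ onto $(0,\infty)$, and $\I=\max_t(tV/2-K(t))$. By \eqref{bes1} we also have
\begin{equation}\label{subg}
M(t)\leq(1-tv)^{-d/2}\qquad(0\leq t<1/v).
\end{equation}

\section{The tilted distribution of $X_\chi$}

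Let $\P_t$, $\E_t$ and $\V_t$ refer to the measure obtained by inserting the weight $e^{tH_q/2-K(t)}$. The $X_\chi$ remain independent under it, and each is stochastically increasing in $t$. Put
$$\ell:=\log(q(2+\max(t,0))),\qquad\omega:=\begin{cases}1+|t|&\text{if }t\leq0,\\ \sqrt{1+t}&\text{if }t>0.\end{cases}$$
We write $F\lesssim G$ if $F\ll\ell^CG$ for some absolute $C$.

\begin{lemma}\label{neg}
The vector $S$ has a density which is $O(1)$, and $\Pi(s)\ll(1+vs^2)^{-4}$. For $t\leq0$,
$$\log M(t)=-\tfrac d2\log(1-tv)+O(\kappa\min(t^2,v^{-2})).$$
\end{lemma}

\begin{proof}
The $\gamma$ occurring in $S$ can be split into $17$ classes, each with $\sum a_\gamma^2\gg v$. This follows from \eqref{vchi} for large $q^*$, and is clear for the finitely many other primitive characters. Both $J_0(x)$ and $e^{-x^2/4}$ have modulus at most $(1+cx^2)^{-1/4}$, and they differ by $O(x^4)$. Each complete class thus contributes a factor $O((1+vs^2)^{-1/4})$. This bounds $\Pi$, and hence the density.

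Replacing the factors one at a time gives $\Pi(s)-e^{-dvs^2/8}\ll\kappa s^4(1+vs^2)^{-4}$. The expectation of the right side is $\ll\kappa\min(t^2,v^{-2}|tv|^{-d/2})$, so
$$M(t)(1-tv)^{d/2}=1+O(\kappa\min(t^2,v^{-2})).$$
To take logarithms we need the left side to be $\gg1$. For large $q^*$ this holds because $\kappa=o(v^2)$. For each of the remaining primitive characters, write $S$ as a sum of $17$ terms, which has a continuous density, plus an independent vector of full support. The density of $S$ is then continuous and positive at $0$, so $|t|^{d/2}M(t)$ has a positive limit as $t\to-\infty$.
\end{proof}

For $t>0$ we extend $\P_t$ to the pair $(Z,\xi)$, where $Z=(Z_\gamma)$, by using the weight $e^{d\xi\cdot S/2}/M(t)$. This has the correct marginal in $Z$, and the following properties.
\begin{enumerate}
\item[(a)] Given $Z$, the vector $\xi$ is Gaussian with mean $2tS$, and $\E_t[s^2\mid Z]=4t^2X+4t$.
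\item[(b)] Given $\xi$, the $Z_\gamma$ are independent, with densities proportional to $e^{a_\gamma\xi\cdot Z_\gamma}$. In particular $\E_t[S\mid\xi]=B'(s)\xi/s$.
\item[(c)] The density of $s$ is proportional to $s^{d-1}e^{df(s)/2}$, where $f(s):=B(s)-s^2/4t$.
\end{enumerate}

\begin{lemma}\label{conc}
There is an absolute $t_0\geq1$ such that for $t\geq t_0$, the function $f$ has its maximum at a point $s_0$ with $t\ll s_0\ll t\ell^2$ and $-f''(s_0)\gg1/s_0$. The density of $s$ is $\ll t^{-1/2}\exp(-c(s-s_0)^2/s_0)$.
\end{lemma}

\begin{proof}
Put $h(s):=B'(s)/s$. By \eqref{bes2} and \eqref{ind}, $h$ decreases to $0$, $h(2)\gg1$, and $-h'(s)\gg s^{-2}$ for $s\geq1$. For large $t$ there is therefore a unique $s_0\geq2$ with $h(s_0)=1/2t$. Its size follows from $s_0=2tB'(s_0)$ and \eqref{ind}.

Now $f'(s)=s(h(s)-h(s_0))$ has the sign of $s_0-s$, and $|f'(s)|\gg|s-s_0|/s_0$ for $s\geq1$. Also $f''\geq-1/2t$. Thus for all $s\geq0$,
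$$-(s-s_0)^2/4t\leq f(s)-f(s_0)\leq-c(s-s_0)^2/s_0.$$
The lower bound shows that the normalizing integral in (c) is $\gg s_0^{d-1}t^{1/2}e^{df(s_0)/2}$, and the upper bound finishes the proof.
\end{proof}

\begin{lemma}\label{tilt}
For all real $t$ we have $\E_t|X-\E_tX|^3\lesssim\omega^{-3}$ and $\E_tX^3\lesssim1$. If $\chi$ is complex, then also
$$|\E_t[e^{i\omega yX}]|\lesssim|y|^{-1/16}\qquad(|y|\geq1).$$
\end{lemma}

\begin{proof}
For $t\geq t_0$, property (a), Jensen's inequality and Lemma \ref{conc} give
$$\E_t|4t^2X+4t-s_0^2|^3\leq\E_t|s^2-s_0^2|^3\lesssim t^{9/2},$$
which implies both moment bounds. For $-1\leq t\leq t_0$ we use $\E_tX^3\leq\E_{t_0}X^3$. For $t\leq-1$, Lemma \ref{neg} gives $\E_tX^3\ll|t|^{-3}M(t/2)/M(t)\ll|t|^{-3}$.

Let $\chi$ be complex. By analytic continuation of \eqref{HS}, for $\Re w\leq0$ and $w\neq0$,
$$M(w)=-\frac1{2w}\int_0^\infty\Pi(s)e^{s^2/4w}s\,ds\ll\frac1{v|w|}.$$
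Hence for $t\leq0$ we have $\E_t[e^{i\omega yX}]=M(t+i\omega y)/M(t)\ll1/|y|$.

Suppose now that $t>0$, and put $\alpha:=\omega^{-2}|y|^{-3/2}$. By \eqref{ind} there is a finite set $\Gamma$ of ordinates with $a_\gamma\leq\alpha$ and $\sum_\Gamma a_\gamma^2\asymp\alpha$. Let
$$U:=\sum_{\gamma\in\Gamma}a_\gamma(Z_\gamma-\E_t[Z_\gamma\mid\xi]),\qquad W:=S-U.$$
These are independent given $\xi$, and $\E_t|U|^2\ll\alpha$. Deleting the last term of $X=|W|^2+2W\cdot U+|U|^2$ therefore changes $\E_t[e^{i\omega yX}]$ by $O(\omega|y|\alpha)=O(|y|^{-1/2})$.

If $s\alpha\leq1$, then for $\gamma\in\Gamma$ the conditional density of $Z_\gamma$ is bounded below and has bounded derivatives. Its characteristic function at $\eta\in\mathbb R^2$ then has modulus at most $1-c(1-|J_0(|\eta|)|)$, and is $O(|\eta|^{-1/2})$ by stationary phase. So its modulus is at most $(1+c|\eta|^2)^{-1/4}$. If in addition $|W|\geq|y|^{-1/8}$, we deduce that
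$$|\E_t[e^{2i\omega yW\cdot U}\mid\xi,W]|\leq(1+c\,\omega^2y^2|W|^2\alpha)^{-1/4}\ll|y|^{-1/16}.$$

It remains to bound the probability of the excluded events. By (a) we have $\E_ts^2\lesssim\omega^4$, so $\P_t[s\alpha>1]\lesssim|y|^{-3}$. By monotonicity in $t$ and Lemma \ref{neg},
$$\P_t[|W|<|y|^{-1/8}]\leq\P_0[|S|<2|y|^{-1/8}]+\P_t[|U|>|y|^{-1/8}]\ll|y|^{-1/4}.$$
\end{proof}

When $t$ is very large, the powers of $\ell$ lost in Lemma \ref{tilt} outweigh the number of characters. But then each $X_\chi$ is already close to Gaussian.

\begin{lemma}\label{huge}
If $t\geq\exp(\LL^2)$, then for all real $y$,
$$\big|\E_t[e^{i\omega y(X-\E_tX)}]-e^{-\omega^2y^2\V_t[X]/2}\big|\lesssim(1+|y|^3)t^{-1/2}.$$
\end{lemma}

\begin{proof}
By Lemma \ref{conc}, the event $|s-s_0|\leq\ell^2\sqrt t$ fails with probability $O(t^{-10})$. Since $\E_tX^3\lesssim1$, we may condition on this event, on which $s\asymp s_0$. Put $S':=S-\E_t[S\mid\xi]$ and $U:=S'\cdot\xi/s$, so that
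$$X=B'(s)^2+2B'(s)U+|S'|^2.$$

If $\theta\in[-\pi,\pi]$ has density proportional to $e^{x\cos\theta}$, then $\E|\theta|^j\ll_j(1+x)^{-j/2}$. Hence, by (b) and \eqref{ind},
$$\E_t[|S'|^4\mid\xi]\ll\Big(\sum_\gamma\frac{a_\gamma^2}{1+a_\gamma s}\Big)^2\lesssim t^{-2}.$$
Given $\xi$, the variable $U$ is a sum of independent centered terms, of total variance $2B''(s)/d\lesssim1/t$. Their third absolute moments add up to $\ll\sum a_\gamma^3(1+a_\gamma s)^{-3}\lesssim t^{-2}$, and the same bound holds for $|B'''(s)|$. With $u_0:=B'(s_0)\lesssim1$, Taylor's formula shows that $\omega(X-u_0^2)$ differs from
$$2u_0\omega\big(B''(s_0)(s-s_0)+U\big)$$
by a variable of $L^2$ norm $O(\eta)$, where $\eta$ stands for a quantity $\lesssim t^{-1/2}$.

By (c) and the bound on $B'''$, the density of $s$ on our event is $1+O(\eta)$ times a Gaussian density with mean $s_0$ and variance $2/(d|f''(s_0)|)\ll s_0$. Given $\xi$, replace the summands of $\omega U$ by Gaussians one at a time. This shows that its characteristic function is $\exp(-\omega^2y^2B''(s_0)/d)+O(\eta(1+|y|^3))$, and the main term does not depend on $\xi$. Consequently there is a centered Gaussian, of variance $\lesssim1$, whose characteristic function is within $O(\eta(1+|y|^3))$ of that of $\omega(X-u_0^2)$. The first two moments of the two variables agree up to $O(\eta)$, and the lemma follows.
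\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Let $\sigma^2:=K''(t)$, and let $\varphi$ be the characteristic function under $\P_t$ of $(H_q-V)/2\sigma$, which has mean $0$ and variance $1$.

By Lemma \ref{tilt} there is $1\leq y_0\lesssim1$ such that for complex $\chi$, the function $\varphi_\chi(y):=\E_t[e^{i\omega yX_\chi}]$ has modulus at most $\frac12(y_0/|y|)^{1/16}$ for $|y|\geq y_0$. Iterating the general inequality $1-|\varphi_\chi(2y)|^2\leq4(1-|\varphi_\chi(y)|^2)$ gives $1-|\varphi_\chi(y)|^2\gg y^2/y_0^2$ for $|y|\leq y_0$. Thus $|\varphi_\chi(y)|\leq(1+y^2/y_0^2)^{-c}$ for all $y$. At least $n/3$ of the characters in $C(q)$ are complex, so
$$|\varphi(y)|\leq\big(1+y^2/(y_0\omega\sigma)^2\big)^{-cn}.$$
Letting $y\to0$ shows that $n\lesssim\omega^2\sigma^2$, while Lemma \ref{tilt} gives $\omega^2\sigma^2\lesssim n$. Hence $|\varphi(y)|\leq(1+y^2/nA)^{-cn}$ for some $1\leq A\lesssim1$, and for $Y\geq1$,
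\begin{equation}\label{tail}
\int_{|y|>Y}|\varphi(y)|\,dy\ll\sqrt A\,(1+Y^2/nA)^{-cn/2}.
\end{equation}

We claim that
\begin{equation}\label{llt}
\int_{\mathbb R}|\varphi(y)-e^{-y^2/2}|\,\frac{1+z}{z+|y|}\,dy\ll\frac{\LL^C}{\sqrt n}.
\end{equation}
If $t\leq\exp(\LL^2)$, then $\ell\ll\LL^2$. Replacing the $X_\chi$ by Gaussians one at a time gives
$$|\varphi(y)-e^{-y^2/2}|\lesssim n|y|^3(\omega\sigma)^{-3}\lesssim|y|^3n^{-1/2}.$$
We use this for $|y|\leq Y:=\sqrt A\,\LL$, and \eqref{tail} beyond. If $t>\exp(\LL^2)$, then $z=t\sigma\geq1$, and we take $Y:=t^{1/10}$. By Lemma \ref{huge} the range $|y|\leq Y$ contributes $\lesssim nY^4t^{-1/2}$, and by \eqref{tail} the rest contributes $\lesssim Y^{-2}$. Both are $O(1/n)$. This proves \eqref{llt}.

Undoing the tilt and applying Fourier inversion, we have for $t\neq0$ that
$$P_q(V)=e^{-\I}\,\E_t\big[e^{-t(H_q-V)/2}\mathbf 1_{t(H_q-V)>0}\big]=\frac{e^{-\I}}{2\pi}\int_{\mathbb R}\frac{\varphi(\pm y)}{z+iy}\,dy,$$
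the sign being that of $t$. Replacing $\varphi$ by $e^{-y^2/2}$ produces the main term of the theorem, which is $\asymp e^{-\I}/(1+z)$, and \eqref{llt} bounds the relative error. The case $t=0$ follows by continuity.
\end{proof}

Since $z\lesssim\sqrt n\,|t|/\omega$, we have in particular
\begin{equation}\label{logP}
-\log P_q(V)=\I+\log(1+z)+O(1),\qquad\log(1+z)\ll\log(q(2+\max(t,0))).
\end{equation}

\section{The rate of the large deviations of $H_q$}

\begin{proof}[Proof of Theorem \ref{chisq}]
Put $\lambda:=1+\epsilon$, $r(\lambda):=\lambda-1-\log\lambda$ and $\bar v:=\mu_q/n=\LL+O(\log\LL)$. In terms of $\tau:=t\bar v$, the number $2\I/n$ is the maximum of the concave function
$$\Xi(\tau):=\tau\lambda-2K(t)/n.$$
We have $\Xi(0)=0$, and the maximizer has the sign of $\epsilon$. We will prove that
\begin{equation}\label{goal}
\max\Xi=r(\lambda)+O(\epsilon^2/\LL).
\end{equation}

For $\tau\leq1-\LL^{-1/2}$, write $1-tv_\chi=(1-\tau)(1+x_\chi)$, where $x_\chi=\frac\tau{1-\tau}(1-v_\chi/\bar v)$. By \eqref{vchi} we have $1+x_\chi\gg1/\LL$, so $\log(1+x_\chi)=x_\chi+O(x_\chi^2\log\LL)$. As $\sum x_\chi=0$, \eqref{avg} gives
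\begin{equation}\label{flat}
\frac1n\sum_\chi\log(1-tv_\chi)=\log(1-\tau)+O\Big(\frac{\tau^2}{(1-\tau)^2\LL}\Big).
\end{equation}

Suppose first that $\epsilon\leq0$. By \eqref{avg}, only $O(n/\LL)$ characters have $v_\chi<\LL/2$. Since $\kappa_\chi\leq v_\chi^2$, it follows that $\sum_\chi\kappa_\chi/v_\chi^2\ll n/\LL$. Lemma \ref{neg}, \eqref{avg} and \eqref{flat} now give
$$\Xi(\tau)=\tau\lambda+\log(1-\tau)+O(\min(1,\tau^2)/\LL)\qquad(\tau\leq0).$$
The main term has maximum $r(\lambda)$, attained at $\tau=\epsilon/\lambda$. This proves \eqref{goal} for $\epsilon\leq-\frac12$. For $-\frac12<\epsilon\leq0$, the same formula shows that $\Xi(\tau)<0$ when $\tau<30\epsilon$. The maximizer is thus $O(|\epsilon|)$, and \eqref{goal} follows again.

Suppose next that $\epsilon>0$. Taking $\lambda_1:=\min(\lambda,\LL^{1/2})$ and $\tau=1-1/\lambda_1$ in \eqref{subg} and \eqref{flat}, we get
$$\max\Xi\geq\lambda-\lambda/\lambda_1-\log\lambda_1-O(\epsilon^2/\LL)\geq r(\lambda)-O(\epsilon^2/\LL).$$
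For the reverse inequality let $t,\theta>0$. The relative entropy of the law of $\sqrt\theta\,\xi$ with respect to that of $\xi$ is $\frac d2r(\theta)$. So by \eqref{HS}, Jensen's inequality and \eqref{bes1},
$$\tfrac2d\log M(t)\geq\E[B(\sqrt\theta\,s)]-r(\theta)\geq t\theta v-\kappa t^2\theta^2-r(\theta).$$
Summing over $\chi$ and using \eqref{avg}, we obtain with an absolute $C_1$ that
\begin{equation}\label{gibbs}
\Xi(\tau)\leq\tau(\lambda-\theta)+r(\theta)+C_1\tau^2\theta^2/\LL.
\end{equation}
Take $\theta=1+2\epsilon$, for which $r(\theta)\leq(\theta-1)^2/\theta\leq4\epsilon^2/\lambda$. Then
$$\Xi(5\epsilon/\lambda)\leq\epsilon^2(100C_1/\LL-1/\lambda)<0$$
if $c_0$ is small enough. By concavity the maximizer lies in $[0,5\epsilon/\lambda]$, and \eqref{gibbs} with $\theta=\lambda$ completes the proof of \eqref{goal}.

Finally we apply \eqref{logP}. At the maximizer $t\leq1$, so $\log(1+z)\ll\LL$, which is acceptable if $|\epsilon|\geq n^{-1/4}$. Otherwise $|t|\ll|\epsilon|/\LL$, and \eqref{subg} gives
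$$\E_tX^2\leq\E_{1/(4\LL)}X^2\ll\LL^2M(1/(2\LL))\ll\LL^2.$$
Hence $z\ll|\epsilon|\sqrt n$, which is also acceptable.
\end{proof}

In the rest of this section implied constants may depend on $\delta$. We put $E:=\LL/\log\LL$, $\ell_s:=\log(q(s+2))$, $h_q(s):=B_q'(s)/s$ and $\Delta_\chi:=\log(q^*/Q)$. By the definition of $Q$ and \eqref{avg},
\begin{equation}\label{delta}
\sum_\chi\Delta_\chi=0,\qquad\sum_\chi\Delta_\chi^2\ll nE,\qquad\Delta_\chi\leq C\log\LL.
\end{equation}

\begin{lemma}\label{smooth}
If all $m_\gamma=1$, then $B_\chi'(s)=B_q'(s)+\Delta_\chi b'(s)+O(E)$ for $s\geq0$, and hence $\sum_\chi B_\chi(s)=n(B_q(s)+O(Es))$. For $s\gg1$,
$$b'(s)\asymp\log(s+2),\qquad B_q'(s)\asymp-s^2h_q'(s)\asymp\ell_s\log(s+2),\qquad sB_q''(s)\asymp\ell_s.$$
\end{lemma}

\begin{proof}
We have $B_\chi'(s)=\sum_\gamma|\rho|^{-1}g(s/|\rho|)$. By \eqref{bes2} the derivative of the summand with respect to $\gamma$ is $O(|\rho|^{-2})$, uniformly in $s$. The first claim now follows from \eqref{count} by partial summation. For the others, differentiate under the integral sign and insert \eqref{bes2}.
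\end{proof}

Define $s_u$ by $B_q'(s_u)=u$. Since $B_q'(s)\ll\LL s$, we have $s_u\gg u/\LL\gg1$ in the range of Theorem \ref{far}, and
\begin{equation}\label{size}
B_q^*(u)=s_uu-B_q(s_u)=\int_0^{s_u}sB_q''(s)\,ds\gg\LL s_u.
\end{equation}
So \eqref{fareq} will follow if we show that $-\frac2n\log P_q(V)=B_q^*(u)+O(Es_u)$.

\begin{proof}[Proof of Theorem \ref{far}, lower bound for $P_q(V)$]
Let $t>0$ be as in Theorem \ref{exact}, and put $s:=2tu$. For a fixed vector $\xi$ of length $s$ we have $t|S|^2\geq\xi\cdot S-s^2/4t$. Hence $2K(t)\geq\sum_\chi(B_\chi(s)-s^2/4t)$, and by Lemma \ref{smooth},
\begin{equation}\label{half}
0\leq2\I/n\leq s(u+CE)-B_q(s)\leq B_q^*(u+CE).
\end{equation}
As $B_q'(2s_u)-B_q'(s_u)\gg\LL$, we have $s_{u+CE}\leq2s_u$. The right side of \eqref{half} is therefore at most $B_q^*(u)+2CEs_u$.

Also $B_q(s)/s\ll u$ by \eqref{half}, so Lemma \ref{smooth} gives $\log^2(s+2)\ll u\ll\LL s_u$. Since $t\leq s$, the term $\log(1+z)$ in \eqref{logP} is $O(\LL s_u)$, which is negligible.
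\end{proof}

\begin{proof}[Proof of Theorem \ref{far}, upper bound for $P_q(V)$]
Let $t_1:=s_u/2u$ and $f_\chi(s):=B_\chi(s)-s^2/4t_1$. By Lemma \ref{smooth},
$$f_\chi'(s)=s(h_q(s)-h_q(s_u))+\Delta_\chi b'(s)+O(E).$$
The first term has the sign of $s_u-s$, and has size $\asymp u|s-s_u|/s_u$ on $[s_u/2,2s_u]$. By the last bound in \eqref{delta}, it follows that $f_\chi'(2s_u)<0$. As $f_\chi'(s)/s$ is decreasing, $f_\chi$ attains its maximum in $[0,2s_u]$. On this interval, with $G:=|\Delta_\chi|\log(s_u+2)+E$,
$$f_\chi(s)-f_\chi(s_u)\leq CG|s-s_u|-\frac{cu(s-s_u)^2}{s_u}\leq\frac{CG^2s_u}u\ll s_u(\Delta_\chi^2+E),$$
because $u\gg\LL+\log^2(s_u+2)$. Summing over $\chi$ gives
$$\frac1n\sum_\chi\max f_\chi\leq B_q(s_u)-\frac{s_uu}2+O(Es_u).$$
Put $\eta:=1/(s_uu)$ and $t:=(1-\eta)t_1$. Inserting $B_\chi(s)\leq\max f_\chi+s^2/4t_1$ into \eqref{HS}, we get $\frac2d\log M_\chi(t)\leq\max f_\chi-\log\eta$. Therefore
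$$2\I/n\geq tu^2-2K(t)/n\geq B_q^*(u)-O(Es_u),$$
and $P_q(V)\leq e^{-\I}$ by Markov's inequality.

If there are multiple zeros, then $B_\chi(s)\leq\sum_\gamma m_\gamma\log I_0(s/|\rho|)$ by the product in \eqref{bes1}. Lemma \ref{smooth} and the argument just given apply unchanged to this majorant.
\end{proof}

\begin{proof}[Proof of \eqref{cases}]
For bounded $s$ we have $B_q(s)=(\LL+O(\log\LL))b(s)$, which gives the first case.

In the second case $s=s_u\to\infty$. Put $D:=\log(Q/8\pi)$ and $W:=\log4s$. Substituting $\gamma=\frac12\sinh w$ and using \eqref{bes2},
\begin{align*}
\pi u&=\int_0^\infty g\Big(\frac{2s}{\cosh w}\Big)\log\frac{Q\cosh w}{4\pi}\,dw=\int_0^\infty g(4se^{-w})(D+w)\,dw+O(1+\ell_s/s)\\
&=DW+\tfrac12W^2+A_0(D+W)+O(1+\ell_s/s).
\end{align*}
In the last step we put $x=4se^{-w}$ and used $g(x)=1+O(1/x)$. Hence $R^2=(D+W+A_0)^2+O(1+\ell_s/s)$. It follows that $R=D+W+A_0+o(1)$, that is, $s_u\sim2\pi e^{R-A_0}/Q$.

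Now $dB_q^*/du=s_u$ and $du=R\,dR/\pi$. The values $u\leq C\LL$ contribute $O_C(\LL)$ to the integral, which is negligible by \eqref{size}. Integrating, we obtain $B_q^*(u)\sim2Re^{R-A_0}/Q$.
\end{proof}

\section{Large deviations of $V(x;q)$ without linear independence}

In this section $\gamma=0$ is allowed, with $m_0=z_\chi$. Our probability space is now the Bohr compactification of $\mathbb R$ with its Haar measure, and $e_\gamma$ is the character extending $y\mapsto e^{i\gamma y}$. Put
$$F:=\sum_\chi\Big|\sum_\gamma\frac{m_\gamma e_\gamma}\rho\Big|^2.$$
Under GRH, the truncated explicit formula approximates $e^{-y/2}\psi(e^y,\chi)$ in mean square. Hence the limiting logarithmic distribution of $\phi(q)V(x;q)/x$ is the law of $F$; see \cite[Section 2]{RS}. The lower density in Theorem \ref{noLI} is thus at least $p:=\P[F>(1+\epsilon)\mu_q]$. By the Hausdorff--Young inequality and \eqref{count}, each inner sum converges in $L^4$ and has norm $O(\LL)$. So $\|F\|_2\ll n\LL^2$.

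For two ordinates of the same $L$-function, define
$$w(\gamma,\gamma'):=m_\gamma m_{\gamma'}\max(0,1-|\gamma-\gamma'|)\frac{\frac14+\gamma\gamma'}{|\rho\rho'|^2}.$$
This is non-negative, because $|\gamma-\gamma'|\leq1$ forces $\gamma\gamma'\geq-\frac14$. Let
$$T_\chi:=\sum_{\gamma\neq\gamma'}w(\gamma,\gamma')e_{\gamma-\gamma'},\qquad T:=\sum_\chi T_\chi,\qquad\beta:=\epsilon\mu_q.$$
The functions $T_\chi$ are real, and $\|T\|_\infty\ll n\LL^2$ by \eqref{count}.

\begin{lemma}\label{sym}
We have $\E[(T-\beta)_+]\ll n\LL^2\sqrt p$.
\end{lemma}

\begin{proof}
Let $k$ be the probability density with characteristic function $\max(0,1-|\gamma|)$, and put
$$\tilde F(x):=\frac12\int_{\mathbb R}k(y)\big(F(y+x)+F(y-x)\big)dy.$$
Since $\Re(1/\rho\overline{\rho'})=(\frac14+\gamma\gamma')/|\rho\rho'|^2$, we have $\tilde F=T+\sum_\chi\sum_\gamma m_\gamma^2/|\rho|^2\geq T+\mu_q$. Haar measure is invariant under translation and inversion. So the Jensen and Cauchy--Schwarz inequalities give
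$$\E[(T-\beta)_+]\leq\E[(\tilde F-\mu_q-\beta)_+]\leq\E[(F-\mu_q-\beta)_+]\leq\|F\|_2\sqrt p.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{noLI}]
Call $\chi$ good if $q^*\geq\sqrt q$. By \eqref{avg} there are $N\geq n/2$ good characters. By \eqref{count} each has $\asymp\LL$ zeros with $0<\gamma\leq\frac12$, all of multiplicity $o(\LL)$. For such ordinates $w(\gamma,\gamma')\gg m_\gamma m_{\gamma'}$. Summing over the distinct pairs among them, we get
\begin{equation}\label{good}
\sum w(\gamma,\gamma')\gg\LL^2,\qquad\E[T_\chi^2]\geq\sum w(\gamma,\gamma')^2\gg\LL^2.
\end{equation}
Note that functions with non-negative Fourier coefficients satisfy $\E[f_1f_2]\geq\E[f_1]\E[f_2]\geq0$.

Suppose first that $\epsilon$ is less than a small absolute constant, and let $k:=\lceil C\epsilon^2n\rceil\leq N$. In the expansion of $T^{2k}$, keep only the terms in which $k$ distinct good characters occur twice each. For large $C$ this gives
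$$\E[T^{2k}]\geq\binom Nk\frac{(2k)!}{2^k}(c\LL^2)^k\geq(c'kn\LL^2)^k\geq(9\beta)^{2k}.$$
All moments of $T$ are non-negative, so $\E[(T+\beta)^{2k+1}]\geq\beta\,\E[T^{2k}]\geq2(3\beta)^{2k+1}$. The event $T\leq2\beta$ contributes at most $(3\beta)^{2k+1}$, whence
$$\P[T>2\beta]\geq\big(3\beta/\|T+\beta\|_\infty\big)^{2k+1}\geq(c\epsilon/\LL)^{2k+1}.$$
Lemma \ref{sym} now gives $p\geq\exp(-C\epsilon^2n\log(\LL/\epsilon))$.

It remains to prove that $p\geq e^{-C\epsilon n}$ in the whole range; this also covers the values $\epsilon\gg1$ omitted above. Choose $\lceil C\epsilon n/\LL\rceil$ good characters, as we may if $c_3$ is small. Let $\Gamma$ be the set of their ordinates in $(0,\frac12]$, so that $|\Gamma|\ll\epsilon n$. We use a resonator of the kind employed in \cite{AMM}:
$$W:=\prod_{\gamma\in\Gamma}\sum_{j\in\mathbb Z}2^{-|j|}e_{j\gamma}.$$
We have $0<W\leq3^{|\Gamma|}$ and $\E[W]\geq1$. Shifting two of the indices $j$ shows that $\E[We_{\gamma-\gamma'}]\geq\frac14\E[W]$ for distinct $\gamma,\gamma'\in\Gamma$. By positivity and \eqref{good}, $\E[WT]\geq2\beta\,\E[W]$ if $C$ is large. Thus
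$$3^{|\Gamma|}\E[(T-\beta)_+]\geq\E[W(T-\beta)]\geq\beta.$$
Lemma \ref{sym} yields $p\gg(\epsilon/\LL)^29^{-|\Gamma|}$, which suffices because $\epsilon n\gg\sqrt n$.
\end{proof}

\section{Concluding remarks}

The results on $H_q$ cover every level $V$. For the primes themselves we fall short of a full answer without LI: we have not removed the logarithm from Theorem \ref{noLI}, and we have no matching upper bound. Such an upper bound would be deep. If $p=o(\LL^{-2})$ for every fixed $\epsilon>0$, then the bound on $\|F\|_2$ gives $\E[F]\sim\mu_q$, and so $\sum_\chi\sum_\gamma m_\gamma(m_\gamma-1)/|\rho|^2=o(n\LL)$. Almost all zeros of bounded height in the family would then be simple, which to our knowledge is open under GRH.

We end with a heuristic. The reasoning of \cite[Section 5]{Fi} suggests that the extreme values of $\phi(q)V(x;q)/x$ on $[\sqrt X,X]$ are the solutions $V$ of $-\log P_q(V)=\log\log X$. When $\phi(q)\sim c\log\log X$, Theorem \ref{chisq} then predicts that the minimum and maximum of $V(x;q)/(x\log q)$ tend to the two roots of $\lambda-1-\log\lambda=2/c$. Theorems \ref{chisq} and \ref{far} give corresponding predictions for smaller moduli. We do not prove these predictions.

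\end{document}
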